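\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\C{\mathbb{C}}
\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}
\def\cQ{\mathcal{Q}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}\def\cG{\mathcal{G}}\def\cU{\mathcal{U}}
\newcommand{\g}{\gamma}\renewcommand{\d}{\delta}\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}\newcommand{\vp}{\varphi}\newcommand{\vr}{\varrho}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Linear equations in the Piatetski--Shapiro primes]
{The threshold for linear equations\\ in the Piatetski--Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

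\begin{abstract}
Let $\mathbf{P}_\g$ be the set of primes of the form $\lfloor m^{1/\g}\rfloor$.
We prove the Hardy--Littlewood asymptotic formula in $\mathbf{P}_\g$ for every
system of $k$ affine forms of finite complexity, provided that
$1-\g\le c_0k^{-2}$ with an absolute constant $c_0>0$. Earlier methods needed
$1-\g$ to be exponentially small in $k$. The order $k^{-2}$ is optimal: for
$k$--term progressions and $C_0k^{-2}\le1-\g\le c_0$ the formula fails by a
power of $N$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $0<\g<1$ let $\mathbf{N}_\g=\{\lfloor m^{1/\g}\rfloor:m\in\N\}$, let
$\mathbf{P}_\g$ be the set of primes in $\mathbf{N}_\g$, and put $\d=1-\g$.
Piatetski--Shapiro \cite{PS} showed that
$|\mathbf{P}_\g\cap[1,N]|\sim N^\g/\log N$ for $\g>11/12$; see \cite{RS} for a
wider range. So $\mathbf{P}_\g$ is thinner than the primes by a power, and one
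would like to know how much of their additive structure it retains.

For the primes themselves this structure is well understood. By a
\emph{system at scale $X$} we mean affine forms $\psi_j:\Z^d\to\Z$ whose
linear parts $\dot\psi_j$ are non--zero and pairwise non--proportional and
whose constant terms are $O(X)$, together with a convex set $K\subseteq\R^d$
lying within $O(X)$ of the origin. The system is \emph{positive} if all
$\psi_j\ge1$ on $K$. Sums over $K$ are over its integer points. After the
theorems of Green \cite{G} and Green and Tao \cite{GT1} on progressions, Green,
Tao and Ziegler \cite{GT2,GT4,GTZ} proved that every positive system at scale
$N$ satisfies
\begin{align}\label{gtz}
\sum_{n\in K}\prod_j\Lambda(\psi_j(n))=\mathfrak S\operatorname{vol}(K)+o(N^d),
\qquad
\mathfrak S=\prod_p\E_{n\in(\Z/p\Z)^d}\prod_j\frac{p}{p-1}\mathbf 1_{p\nmid\psi_j(n)}.
\end{align}

In $\mathbf{P}_\g$ the first results concerned three forms. Balog and
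Friedlander \cite{BF} solved the ternary Goldbach problem for $\g>20/21$, and
Mirek \cite{M} proved Roth's theorem for $\g>71/72$. Li and Pan \cite{LP} found
$k$--term progressions when $\d$ is triply exponentially small in $k$.
Recently Shao and Sun \cite{SS} relaxed this to $\d<2^{-Ck}$. They also proved
the analogue of \eqref{gtz} for $\d$ sufficiently small in terms of the number
of forms, the number of variables and the size of the coefficients. Both of
their ingredients, a pseudorandom majorant and an estimate for nilsequences,
require $\d$ to be exponentially small. This is inherent in the use of Gowers
norms: the Cauchy--Schwarz inequality turns $k$ forms into about $2^k$ forms,
and each of them costs a factor $N^{\d}$.

We show that the true threshold has order $k^{-2}$. Let $\mathcal A_{k,\g}(N)$
count the increasing $k$--term arithmetic progressions in
$\mathbf{P}_\g\cap(N,2N]$, and let $\mathfrak S_k$ be the singular series of
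the forms $x+jy$, $0\le j<k$. The Hardy--Littlewood prediction is
\begin{align}\label{HL}
\mathcal A_{k,\g}(N)\sim\mathfrak S_k\frac{N^{2-k\d}}{\log^kN}
\iint_{1<x<x+(k-1)y<2}\ \prod_{j=0}^{k-1}\g(x+jy)^{-\d}\,dx\,dy.
\end{align}

\begin{thm}\label{APthm}
There are absolute constants $c_0,C_0>0$ such that for every $k\ge3$ formula
\eqref{HL} is true if $0<\d\le c_0k^{-2}$, and false if
$C_0k^{-2}\le\d\le c_0$. In the second case the left side exceeds the right
side by a power of $N$.
\end{thm}

This is a consequence of the next two theorems, the first of which is our main
result. Put $\nu_\g(x)=\g^{-1}x^{\d}\mathbf 1_{\mathbf N_\g}(x)$ and
$\Lambda_\g(x)=\nu_\g(x)\mathbf 1_{\mathbf P_\g}(x)\log x$.

\begin{thm}\label{mainthm}
If $0<\d\le c_0k^{-2}$, then every positive system of $k$ forms at scale $N$
satisfies
$$\sum_{n\in K}\prod_{j=0}^{k-1}\Lambda_\g(\psi_j(n))
=\mathfrak S\operatorname{vol}(K)+o(N^d).$$
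\end{thm}

\begin{thm}\label{lowerthm}
There is an absolute constant $C$ such that
$\mathcal A_{k,\g}(N)\ge N^{2-C\sqrt\d}$ for all $0<\d\le c_0$, all $k\ge3$
and all $N\ge N_0(k,\g)$.
\end{thm}

The range in Theorem \ref{mainthm} depends neither on $d$ nor on the
coefficients. Since $\mathcal A_{k,\g}(N)$ is non--increasing in $k$, the two
theorems together give, for all $k\ge3$, all small $\d$ and all large $N$,
$$N^{2-C\min(k\d,\sqrt\d)}\le\mathcal A_{k,\g}(N)\le N^{2-c\min(k\d,\sqrt\d)}$$
with absolute constants $c,C>0$. The excess in Theorem \ref{lowerthm} comes
from progressions of small difference, along which $x^\g$ is close to a
polynomial of low degree. For $\mathbf N_\g$ this mechanism appears in
\cite{FW,SY}. We do not optimize $c_0$ and $C_0$, and for $k=3$ the circle
method gives a better range than ours.

The main ingredient of Theorem \ref{mainthm} is a pseudorandomness property of
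$\mathbf N_\g$ in which no form is duplicated.

\begin{thm}\label{cutthm}
Under the assumptions of Theorem \ref{mainthm} we have, uniformly over all
functions $|f_j|\le1+\nu_\g$,
$$\sum_{n\in K}(\nu_\g-1)(\psi_0(n))\prod_{j=1}^{k-1}f_j(\psi_j(n))=o(N^d).$$
\end{thm}

To prove it we cover $K$ evenly by grids on which $\psi_j(n)^\g$ is almost
constant modulo $1$ for $j\ge1$, while $\psi_0(n)^\g$ follows a polynomial of
our choice. This imposes $O(k)$ conditions on each of the $k$ forms, which
explains the exponent $2$. On each grid we apply the following lemma.

\begin{lem}\label{model}
Let $t\ge2$, let $c_1,\ldots,c_t$ be distinct integers and let $\eta>0$. There
is $L\in\N$ such that the following holds for all large $R\in\N$. Put
$B=R^{10}$ and
$$\Phi(u,b)=\sqrt2\,u^tb+b^2/(2B).$$
Suppose that $\rho:\T\to\R$ has mean zero, $L^1$ norm at most $1$ and Lipschitz
constant at most $R^{1/30}$. Then for all $F_j:\Z^2\to[-1,1]$
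$$\bigg|\E_{x,y\in[L]\times[B]}\ \rho(\Phi(x))\prod_{j=1}^tF_j(y+c_jx)\bigg|\le\eta.$$
\end{lem}

The point is that the exponent $1/30$ does not depend on $t$. The proof reduces
to nilsequences, extracts an additive relation between their frequencies, and
rules this relation out by the multidimensional Szemer\'edi theorem.

Several ideas are borrowed. The first step in the proof of Lemma \ref{model} is
a simple case of the concatenation phenomenon of Tao and Ziegler \cite{TZ}.
Sparse and dense averages are also compared through nilsequences in \cite{AS}.
Unbounded functions are removed by the densification method of Conlon, Fox and
Zhao \cite{CFZ1}, with a majorant modelled on \cite{TT}. Resonant points are
discarded by quantitative non--divergence \cite{KM}, much as in \cite{BY}. The
primes enter through Vaughan's identity, as in \cite{M,SS}.

We write $[M]=\{1,\ldots,\lfloor M\rfloor\}$, $\T=\R/\Z$ and
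$e(x)=e^{2\pi ix}$. The symbol $\E$ denotes an average, $\|x\|$ the distance to
$\Z$, and $|h|$ the maximum norm of a vector. Congruences between real numbers
are modulo $1$. Constants $c,C>0$ not called absolute, and those implied by
$\lesssim$, $\simeq$, $O$ and $o$, may depend on $\g$, on the linear parts and
on other fixed data. They never depend on $K$, on the constant terms, or on the
arbitrary functions in an estimate. These functions are taken to be real.

Section \ref{secbasic} describes the grids and Section \ref{sectools} lists the
tools. Granting three lemmas, we prove Theorem \ref{cutthm} in Section
\ref{seccount}, and Theorems \ref{mainthm} and \ref{lowerthm} in Section
\ref{secmain}. Two of the lemmas are proved in Section \ref{secexp}. The third,
Lemma \ref{model}, occupies Section \ref{secmodel}.

\section{Basic properties of the weights and the phases}\label{secbasic}

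From now on a system consists of forms $\psi_0,\ldots,\psi_t$ with $t\ge2$.
Smaller systems are padded with new variables and new forms, on which we put
the constant function $1$. Define
\begin{align}\label{param}
Z=N^{\g/(18t+5/2)},\qquad P=Z^{1/(10^4t)},\qquad
R=\lfloor P^{1/200}\rfloor,\qquad B=R^{10}.
\end{align}
There is an absolute constant $c_*>0$ such that $\d\le c_*t^{-2}$ implies
$N^\d\le R^{1/100}$ for large $N$. We always assume that $\d\le c_*t^{-2}$ and
that $N$ is large. We take $c_0=c_*/16$, so that in Theorem \ref{mainthm} this
assumption holds for all systems of at most $4k$ forms.

A \emph{profile} is a function on $\T$ of the form
$$\rho_\theta(y)=\alpha+\theta^{-1}\sum_{m\in\Z}\vr\Big(\frac{m-y}{\theta}\Big),
\qquad N^{-\d}\lesssim\theta\le1,$$
with $\alpha\in\R$ and $\vr\in C_c^\infty(\R)$ fixed. Its $L^1$ norm is $O(1)$
and its $i$th derivative is $O_i(N^{(i+1)\d})$, so its Fourier modes beyond $P$
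are negligible. Every profile $\rho$ satisfies $1+|\rho|\le\rho^*$ for another
profile $\rho^*$. With $\theta(x)=(x+1)^\g-x^\g$ we call
$\nu(x)=\rho_{\theta(x)}(x^\g)$ a \emph{weight}, of mean
$\bar\nu=\alpha+\int\vr$. An integer $x\ge1$ lies in $\mathbf N_\g$ exactly
when $[x^\g,x^\g+\theta(x))$ contains an integer. Hence for every
$\e\in(0,1)$ there are weights $\nu_\pm$ with
\begin{align}\label{sandwich}
0\le\nu_-\le\mathbf 1_{\mathbf N_\g}/\theta\le\nu_+,\qquad\bar\nu_\pm=1\pm\e.
\end{align}
Note also that $\mathbf 1_{\mathbf N_\g}(x)/\theta(x)=\nu_\g(x)(1+O(1/x))$.

We attach \emph{phases} $\vp_\ell$ to the forms of a system at scale $X$ in one
of two ways. In each case $\Pi$ denotes a product of weights.
\begin{itemize}
\item[(A)] $X=N$, the system is positive, each $\psi_j$ carries the phase
$\vp_j(x)=x^\g$, and $\Pi(n)=\prod_j\nu_j(\psi_j(n))$.
\item[(B)] $N^{1/2}\lesssim X\le N$ and $\psi_0\simeq X$ on $K$. Only $\psi_0$
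carries phases. Either it carries $\vp_0(x)=(ax)^\g$ with $a\simeq N/X$, and
$\Pi(n)=\nu_0(a\psi_0(n))$. Or it also carries $\vp_{0'}(x)=(a'x)^\g$, and
$\Pi(n)=\nu_0(a\psi_0(n))\nu_{0'}(a'\psi_0(n))$, where $a'\simeq N/X$ and
\begin{align}\label{pair}
|ha^\g+h'a'^\g|\ge Z^{-1/200}a^\g\quad\text{for all integers with }0<|(h,h')|\le P.
\end{align}
\end{itemize}
We put $\psi_{0'}=\psi_0$, so that $\psi_\ell$ always carries $\vp_\ell$. Fix
$v\in\Z^d$ with $\dot\psi_j(v)\ne0$ for all $j$. Partition $\Z^d$ into cubes
$\cQ$ of side $Y=\lfloor XZ^{-1/20}\rfloor$, and let $\cQ^*$ be the concentric
real cube of side $3Y$.

\begin{defn}\label{good}
A cube $\cQ$ is good if for all $n\in\cQ^*$, $0\le i\le6t$, $1\le k\le3$ and
all integer vectors $0<|h|\le P$
$$|\vp_\ell^{(i+k)}(\psi_\ell(n))|\le\frac{PN^\g}{X^{i+k}},\qquad
\bigg|\sum_\ell h_\ell\,\dot\psi_\ell(v)^k\vp_\ell^{(i+k)}(\psi_\ell(n))\bigg|
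\ge\frac{Z^{-1/100}N^\g}{X^{i+k}}.$$
\end{defn}

In case (B) every cube meeting $K$ is good. For case (A) we need a Diophantine
estimate.

\begin{lem}\label{dioph}
Fix $\beta<0$ and non--zero reals $b_j$, and put
$g_h(n)=\sum_jh_jb_j(\psi_j(n)/N)^\beta$ for $h\in\Z^{t+1}$. For $0<r<1$ let
$\Omega_r$ be the set of $n\in[-CN,CN]^d$ with all $\psi_j(n)\ge rN$.
\begin{enumerate}
\item[(i)] For $h\ne0$ the set $\{n\in\Omega_r:|g_h(n)|\le\tau\}$ has measure
$O(\tau^{1/(t+1)}r^{-1}N^d)$.
\item[(ii)] If $r=(\log N)^{-t-2}$, then the set of $n\in\Omega_r$ such that
$|g_h(n)|\le P^{-2t-2}$ for some $0<|h|\le P$ has measure $O(N^{d-c})$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $g(y)=\sum_{j=0}^ta_j(1+z_jy)^\beta$ on $[-1/2,1/2]$, where the
$z_j\in[-1,1]$ are $\sigma$--separated. The derivative $g^{(i)}(y)$ is a
non--zero constant times $\sum_ja_j(1+z_jy)^\beta(z_j/(1+z_jy))^i$. The linear
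recurrence for these power sums and Lagrange interpolation give
$$|g^{(t+1)}(y)|\lesssim\max_{i\le t}|g^{(i)}(y)|,\qquad
\max_{i\le t}|g^{(i)}(y)|\gtrsim\sigma^t\max_j|a_j|.$$
By Gronwall's inequality, $\max_{i\le t}|J|^i|g^{(i)}|$ is comparable to a
constant $\mathfrak n$ on any subinterval $J$, and $J$ splits into $O(1)$
intervals on each of which one term of this maximum is $\gtrsim\mathfrak n$.
Van der Corput's sublevel estimate shows that $|g|\le\e\mathfrak n$ only on a
proportion $O(\e^{1/(t+1)})$ of $J$. Hence $\sup_J|g|\simeq\mathfrak n$ and
\begin{align}\label{remez}
|\{y\in J:|g(y)|<\e\sup_J|g|\}|\lesssim\e^{1/(t+1)}|J|,\qquad
\sup_J|g|\gtrsim(\sigma|J|)^t\max_j|a_j|.
\end{align}

Since the linear parts are pairwise non--proportional, the covectors
$\dot\psi_i/\psi_i(n)$ and $\dot\psi_j/\psi_j(n)$ differ by
$\gtrsim\max(1/\psi_i(n),1/\psi_j(n))$. We can choose a unit vector $v'$ at
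which their values are separated to the same extent for all $i\ne j$, and this
persists on a ball of radius $crN$. On the segments $n+ycrNv'$ the function
$g_h$ has the above form, with $\sigma\gtrsim r$ and $\max|a_j|\gtrsim1$. Cover
$\Omega_r$ by such balls with bounded overlap. Then (i) follows from
\eqref{remez} and Fubini's theorem.

For (ii) we apply \cite[Theorem 5.2]{KM} on each segment. It states the
following. Let $H:3^mJ\to GL_m(\R)$ be continuous. Suppose that for each
non--zero decomposable $\omega\in\bigwedge^i\Z^m$, $1\le i\le m$, the function
$|H(y)\omega|$ has supremum $\gtrsim1$ on $J$ and satisfies the first estimate
in \eqref{remez} on all subintervals of $3^mJ$. Then $H(y)\Z^m$ has a non--zero
vector of norm below $\e$ only for a proportion $O(\e^{1/(t+1)})$ of $y\in J$.

Take $m=t+1$, $3^mJ=[-1/2,1/2]$ and
$H(y)h=(P^{2t}g_h,P^{-2}h_1,\ldots,P^{-2}h_t)$. Each coordinate of $H(y)\omega$
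is either constant or equal to $P^{2(m-i)}g_h$ for an integer vector $h$, and
at least one of these $h$ is non--zero. So the hypotheses follow from
\eqref{remez}. A point of the set in (ii) produces a vector of norm at most
$1/P$, and (ii) follows.
\end{proof}

The next two lemmas are proved in Section \ref{secexp}. Let $\cG$ be the union
of the good cubes contained in $K$. In case (A) we keep only those on which all
forms are at least $N(\log N)^{-t-2}$.

\begin{lem}\label{cubes}
We have $\sum_{n\in K\setminus\cG}|\Pi(n)|\lesssim X^d(\log N)^{-t-2}$. For
every good cube $\cQ$ and all profiles $\rho_\ell$,
$$\E_{n\in\cQ}\prod_\ell\rho_\ell(\vp_\ell(\psi_\ell(n)))
=\prod_\ell\int_\T\rho_\ell+o(1).$$
\end{lem}

Give the monomial $u^ib^m$ the height $\hgt(i,m)=3i+(6t+1)m$, and let $\cI$ be
the set of pairs $(i,m)\ne(0,0)$ of height at most $18t+2$. These pairs have
$m\le2$ and $i+m\le6t$, and their heights are distinct. Both monomials of
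$\Phi$ belong to $\cI$. Put
$$Q=XZ^{-3},\qquad S=XZ^{-6t-1}\ge N^{1/7},\qquad U=B^{1/(6t+1)}.$$
In averages, $q$ and $s$ run over the primes in $(Q,2Q]$ and $(S,2S]$.

\begin{lem}\label{steer}
Let $\cQ$ be a good cube and let $p_\ell$ be real polynomials with monomials in
$\cI$. There is a function $W(n,q,s)\ge0$ such that the following holds for all
$u,b\in\Z^d$ with $|u|\lesssim U$ and $|b|\lesssim B$.
\begin{enumerate}
\item[(i)] For every function $T$ on $\cQ^*$,
$$\E_{n\in\cQ}T(n)=\E_{n\in\cQ}\E_{q,s}W(n,q,s)T(n+qu+sb)+O(Z^{-1/6}\|T\|_\infty).$$
\item[(ii)] If $n\in\cQ$ and $W(n,q,s)\ne0$, then for every $\ell$
$$\vp_\ell(\psi_\ell(n+qu+sb))\equiv\vp_\ell(\psi_\ell(n))
+p_\ell(\dot\psi_\ell(u),\dot\psi_\ell(b))+O(1/B).$$
\end{enumerate}
If there is only one phase, then $W\le Z$. Forms without phases play no role
here, and $d=1$ is allowed.
\end{lem}

\section{Necessary tools}\label{sectools}

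\subsection{Van der Corput's estimates}

\begin{lem}\label{vdc}
Let $D\ge1$ and $0<F\lesssim X^2$. If a real function $f$ satisfies
$F/D\lesssim X^k|f^{(k)}|\lesssim DF$ for $k=1,2,3$ on an interval $I$ of
length $O(X)$, then
$$\Big|\sum_{a\in I}e(f(a))\Big|\lesssim D^2X(F^{-1}+X^{-1/6}).$$
\end{lem}

This follows from the Kusmin--Landau inequality for $F\le cX/D$, from the
second derivative test for $cX/D<F\le X^{3/2}$, and from the third derivative
test otherwise; see \cite[Theorems 5.9 and 5.11]{Ti}.

\subsection{Uniformity norms and nilsequences}
For finitely supported $g:\Z\to\R$ let
$$\|g\|_{U^k,M}^{2^k}=M^{-k-1}\sum_{x\in\Z,\,h\in\Z^k}\
\prod_{\omega\in\{0,1\}^k}g(x+\omega\cdot h).$$
We use the terminology of \cite{GT3} and the following results.
\begin{itemize}
\item[(T1)] \emph{Generalized von Neumann theorem} \cite[Proposition 7.1]{GT2}.
Fix distinct integers $a_1,\ldots,a_k$, $k\ge2$. Let $M$ be large and let
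$|g_j|\le1$ be supported in $[-CM,CM]$. If
$|\E_{m,m'\in[M]}\prod_jg_j(m'+a_jm)|\ge\eta$, then
$\|g_i\|_{U^k,M}\gtrsim_\eta1$ for every $i$.
\item[(T2)] \emph{Regularity lemma} \cite[Theorem 1.2]{GT5}, \cite{GTZ}. Given
$k$ and $\e>0$ there are a filtered nilmanifold $G/\Gamma$ and a constant $C$
such that every $f:[M]\to[0,1]$ is within $\e$, in the norm
$\|\cdot\|_{U^k,M}$, of a $[0,1]$--valued nilsequence $F(g(a)\Gamma)$ on $[M]$
with $g$ polynomial and $\|F\|_{\rm Lip}\le C$.
\item[(T3)] \emph{Factorization} \cite[Theorem 1.19]{GT3}. Given $G/\Gamma$,
$A>0$ and large $M_0$, every polynomial sequence factors as $g=\e g'\pi$, where
for some $M_0\le M\le M_0^{O_A(1)}$ the following holds. The sequence $\e$ is
$(M,R)$--smooth. The sequence $\pi$ is $M$--rational and $\pi\Gamma$ has period
at most $M$. The sequence $g'$ takes values in an $M$--rational subgroup $G'$
and is totally $M^{-A}$--equidistributed on $[R]$ in $G'/\Gamma'$, where
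$\Gamma'=G'\cap\Gamma$. If $\pi_0$ is the representative of a coset
$\pi(a)\Gamma$ with coordinates in $[0,1)$, then the factors $\e\pi_0$,
$\pi_0^{-1}g'\pi_0$, $\pi_0^{-1}\pi$ have the same properties, with $M^{O(1)}$
and $M^{-cA+O(1)}$ in place of $M$ and $M^{-A}$ \cite[Section 2]{GT4}.
\item[(T4)] \emph{Quantitative Leibman theorem} \cite[Theorem 2.9]{GT3}. If
$G/\Gamma$ has an $M$--rational Mal'cev basis and a polynomial sequence $g$ is
not $M^{-1}$--equidistributed on $[H]$, then there is a non--trivial horizontal
character $\zeta:G\to\R$ of size $M^{O(1)}$ such that the coefficient of $a^i$
in $\zeta(g(a))$ is within $M^{O(1)}H^{-i}$ of an integer for every $i\ge1$.
\item[(T5)] \emph{Multidimensional Szemer\'edi theorem} \cite{FK}. If $L$ is
large in terms of $\eta$ and $L_0$, then every subset of $[L]^2$ of density at
least $\eta$ contains a homothetic copy of $\{-L_0,\ldots,L_0\}^2$.
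\end{itemize}

\subsection{Facts from sieve theory}
Let $\la$ be a large parameter independent of $N$. Let $\chi$ be the indicator
of the integers with no prime factor in $(e^\la,N^{1/\la}]$, and put
$$V=\prod_{e^\la<p\le N^{1/\la}}(1-1/p)\simeq\frac{\la^2}{\log N},\qquad w=\chi/V.$$
We write $A\approx A'$ if $|A-A'|\le Ce^{-c\la}+o(1)$ as $N\to\infty$, for
every large $\la$, with $C$ and $c$ independent of $\la$. The letter $\cE$
denotes a non--negative quantity with $\cE\approx0$.

Choose $v_0,\ldots,v_t\in\Z^d$ such that $\dot\psi_j(v_l)=0$ if and only if
$j=l$.

\begin{lem}\label{sieve}
Let $n\in\Z^d$, let $s>N^{1/\la}$ be prime, and put $n(a)=n+s\sum_la_lv_l$. If
$|f_j|\le1+w$, then
$$\E_{a\in[B]^{t+1}}(w-1)(\psi_0(n(a)))\prod_{j=1}^tf_j(\psi_j(n(a)))\approx0.$$
\end{lem}

\begin{proof}
For fixed pairwise non--proportional linear forms $L_1,\ldots,L_m$ on $\Z^{d'}$
and arbitrary integers $x_i$ we have
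\begin{align}\label{lf}
\E_{a\in[B]^{d'}}\prod_iw(x_i+sL_i(a))\approx1.
\end{align}
Indeed, each sifting prime $p$ divides $\prod_i(x_i+sL_i(a))$ for a proportion
$m/p+O(p^{-2})$ of the classes $a\bmod p$, and the remainder for a squarefree
modulus $D$ is $O(D/B)$. The fundamental lemma \cite[Lemma 6.3]{IK} with level
$B^{1/3}$ gives \eqref{lf}, since $\log B/\log N^{1/\la}\simeq\la$.

The form $\psi_j(n(a))$ involves every variable except $a_j$. Apply the
Cauchy--Schwarz inequality for $j=1,\ldots,t$ in turn, bounding the copies of
$f_j$ by $1+w$ and duplicating $a_j$. By \eqref{lf}, the $2^t$th power of our
average is at most a constant times
$$\E\prod_{\omega\in\{0,1\}^{[t]}}(w-1)(\psi_0(n(a^\omega)))
\prod_{j=1}^t\ \prod_{\omega\in\{0,1\}^{[t]\setminus\{j\}}}(1+w)(\psi_j(n(a^\omega))),$$
where $\omega$ selects the copies of the variables. All these forms involve
different sets of variables. Expanding and using \eqref{lf}, we find that the
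expression is $\approx0$.
\end{proof}

We also need the Green--Tao theorem for sifted sets.

\begin{lem}\label{sifted}
Let $k\ge3$, $\alpha>0$, and let $U$ be large. If $A\subseteq[U]$ has at least
$\alpha U/\log U$ elements and misses a residue class modulo each prime
$p\le U$, then $A$ contains a non--trivial $k$--term progression.
\end{lem}

\begin{proof}
Let $D$ be the product of the primes up to a slowly growing bound. Pass to the
most popular of the at most $\phi(D)$ classes modulo $D$ that meet $A$, rescale,
and translate by the Chinese remainder theorem. We obtain a set of integers $m$
with $Dm+1$ free of prime factors up to $U$. It has density
$\gtrsim\alpha D/(\phi(D)\log U)$ in an interval of length $U/D$. So it has
positive density relative to the majorant of \cite[Sections 8 and 9]{CFZ2},
whose linear forms estimate is uniform in the position of the interval. The
relative Szemer\'edi theorem \cite[Theorem 4.3]{CFZ2} now gives the progression,
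exactly as it does for the primes.
\end{proof}

\section{Counting estimates and the proof of Theorem \ref{cutthm}}\label{seccount}

\begin{prop}\label{count}
In both cases {\rm(A)} and {\rm(B)} the following holds.
\begin{enumerate}
\item[(i)] $\sum_{n\in K}\Pi(n)=|K\cap\Z^d|\prod_\ell\bar\nu_\ell+o(X^d)$.
\item[(ii)] If $\bar\nu_0=0$ and $|f_j|\le1$, then
$\sum_{n\in K}\Pi(n)\prod_{j=1}^tf_j(\psi_j(n))=o(X^d)$.
\item[(iii)] If $|f_j|\le1+w$, then
$X^{-d}\sum_{n\in K}\Pi(n)(w-1)(\psi_0(n))\prod_{j=1}^tf_j(\psi_j(n))\approx0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{cubes} and the bound $w\lesssim\log N$, it suffices to estimate
the average over one cube $\cQ\subseteq\cG$. On $\cQ$ the widths $\theta$ of
the weights vary by a factor $1+O(Z^{-1/21})$. Freezing them changes each
summand by $o(1)$, so we may assume that
$\Pi(n)=\prod_\ell\rho_\ell(\vp_\ell(\psi_\ell(n)))$ with profiles $\rho_\ell$.
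Now (i) is Lemma \ref{cubes}.

Let $T(n)$ be the summand in (ii) or (iii), so that $\|T\|_\infty\le P^t$.
Define $\Pi^*$ like $\Pi$, using the profiles $\rho_\ell^*$. By Lemma
\ref{cubes} and Lemma \ref{steer}(i) with $u=b=0$,
\begin{align}\label{mass}
\E_{n\in\cQ}\E_{q,s}W(n,q,s)\Pi^*(n)\lesssim1.
\end{align}

For (ii), choose $e_2\in\Z^d\cap\ker\dot\psi_0$ with
$d_j=\dot\psi_j(e_2)\ne0$ for $j\ge1$. The forms $\dot\psi_j/d_j$ are distinct,
so there is $e_1\in\Z^d$ at which they take distinct integer values $c_j$ and
for which $d_0=\dot\psi_0(e_1)\ne0$. Apply Lemma \ref{steer} with
$p_0(u,b)=\Phi(u/d_0,b/d_0)$ and with $p_\ell=0$ for $\ell\ne0$. Given $\eta>0$,
take $L$ from Lemma \ref{model} and put
$$u=x_1e_1+y_1e_2,\qquad b=x_2e_1+y_2e_2,\qquad x,y\in[L]\times[B].$$
For fixed $n,q,s$ the value $f_j(\psi_j(n+qu+sb))$ is a function
$F_j(y+c_jx)$. If $W(n,q,s)\ne0$, then Lemma \ref{steer}(ii) gives
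\begin{multline*}
T(n+qu+sb)=\prod_{\ell\ne0}\rho_\ell(\vp_\ell(\psi_\ell(n)))\cdot
\rho_0\big(\vp_0(\psi_0(n))+\Phi(x)\big)\prod_{j=1}^tF_j(y+c_jx)\\
+O(N^{3\d}B^{-1}\Pi^*(n)).
\end{multline*}
The Lipschitz constant of $\rho_0$ is $O(R^{1/50})$. By Lemma \ref{model} the
average over $x,y$ is $O((\eta+o(1))\Pi^*(n))$. Lemma \ref{steer}(i) and
\eqref{mass} yield $|\E_\cQ T|\lesssim\eta+o(1)$, which proves (ii).

For (iii), take all $p_\ell=0$, $u=0$ and $b=\sum_la_lv_l$ with
$a\in[B]^{t+1}$. On the support of $W$ we have
$\Pi(n+sb)=\Pi(n)+O(N^{2\d}B^{-1}\Pi^*(n))$. By Lemma \ref{sieve},
$|\E_aT(n+sb)|\le\cE\,\Pi^*(n)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutthm}]
The points with some $\psi_j(n)\le N^{1/2}$ are negligible, so we may replace
$\nu_\g$ by $\mathbf 1_{\mathbf N_\g}/\theta$. By \eqref{sandwich} this differs
from $\nu_+/(1+\e)$ by at most a weight of mean $O(\e)$. Moreover
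$|f_j|\lesssim1+\nu_+$. Parts (i) and (ii) of Proposition \ref{count} bound the
sum by $O(\e N^d)+o(N^d)$, and $\e$ is arbitrary.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{lowerthm}}\label{secmain}

\subsection{Transference principle}
For a positive system at scale $N$ write
$$\langle F_0,\ldots,F_t\rangle=N^{-d}\sum_{n\in K}\prod_jF_j(\psi_j(n)).$$
Fix a weight $\nu\ge1/2$ of mean $1$ and put $\mu=\nu(1+w)/2$. Since
$\mu-\nu=\nu(w-1)/2$, parts (i) and (iii) of Proposition \ref{count} give
\begin{align}\label{major}
\langle\mu_0,\ldots,\mu_t\rangle\approx\langle1,\ldots,1\rangle
\quad\text{whenever all }\mu_j\in\{1,\nu,\mu\}.
\end{align}

The system \emph{doubled at $i$} lives on the pairs $(n,n')\in K\times K$ with
$\psi_i(n)=\psi_i(n')$. Its forms are $\psi_i(n)$, and $\psi_j(n)$,
$\psi_j(n')$ for $j\ne i$. No $\dot\psi_j$ with $j\ne i$ vanishes on
$\ker\dot\psi_i$, so this is again a positive system. It has $2t+1$ forms, on a
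lattice of rank $2d-1$.

\begin{lem}\label{dens}
Let $\mu_0,\ldots,\mu_t,\mu_i'\in\{1,\nu,\mu\}$ and $|F_j|\le\mu_j$. Put
$$\cD(x)=N^{1-d}\sum_{n\in K,\ \psi_i(n)=x}\ \prod_{j\ne i}F_j(\psi_j(n)),$$
and suppose that $N^{-1}\sum_x(\mu_i-\mu_i')(x)\cD(x)^2\approx0$. Then there is
a function $|F_i'|\le\mu_i'$ such that
$$\langle F_0,\ldots,F_t\rangle^2\lesssim
|\langle F_0,\ldots,F_i',\ldots,F_t\rangle|+\cE.$$
\end{lem}

\begin{proof}
Define $\cD_\mu$ and $\cD_1$ like $\cD$, with $\mu_j$ and $1$ in place of
$F_j$. Then $|\cD|\le\cD_\mu$ and $\cD_1\le C$. By \eqref{major} for the
doubled system,
$$N^{-1}\sum\mu_i'(\cD_\mu-\cD_1)^2\approx0,\qquad
N^{-1}\sum\mu_i'\cD_\mu^2\lesssim1.$$
Let $\cD^\flat$ be $\cD$ truncated to $[-C,C]$, so that
$|\cD-\cD^\flat|\le|\cD_\mu-\cD_1|$. By \eqref{major} we also have
$\sum_{x\lesssim N}\mu_i(x)\lesssim N$. The Cauchy--Schwarz inequality gives
$$\Big(N^{-1}\sum F_i\cD\Big)^2\lesssim N^{-1}\sum\mu_i\cD^2
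\approx N^{-1}\sum\mu_i'\cD^2\approx N^{-1}\sum\mu_i'\cD^\flat\cD.$$
Take $F_i'=\mu_i'\cD^\flat/C$.
\end{proof}

\begin{prop}\label{transfer}
Let $\d\le c_0t^{-2}$ and $|F_j|\le\mu$ for all $j$. Then
$$|\langle F_0,\ldots,F_t\rangle|^{2^t}\lesssim
\sup_{|g_j|\le1}|\langle F_0,g_1,\ldots,g_t\rangle|+\cE.$$
\end{prop}

\begin{proof}
The sum in the hypothesis of Lemma \ref{dens} is a count for the doubled
system. So this hypothesis holds for $(\mu_i,\mu_i')=(\mu,\nu)$, by Proposition
\ref{count}(iii).

Consider any positive system of $2t+1$ forms and functions $|G_j|\le\mu$. Since
$|\nu-1|\le\nu$, we can apply Lemma \ref{dens} to
$\langle\nu-1,G_1,\ldots,G_{2t}\rangle$ for $i=1,\ldots,2t$ in turn. This
replaces all $G_i$ by functions bounded by $\nu$, and the resulting count is
$o(1)$ by Proposition \ref{count}(ii). Adding Proposition \ref{count}(iii) we
get
$$\langle\mu-1,G_1,\ldots,G_{2t}\rangle\approx0.$$
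This is the hypothesis of Lemma \ref{dens} for the original system with
$(\mu_i,\mu_i')=(\mu,1)$. It remains to apply that lemma for $i=1,\ldots,t$. No
system used here has more than $4t+1$ forms.
\end{proof}

\subsection{Sums of type I and type II}
Let $\Lambda'$ be the restriction of $\Lambda$ to the primes exceeding
$N^{1/2}$, so that $\Lambda'(x)\lesssim\la^2w(x)$ for $x\lesssim N$.

\begin{prop}\label{primes}
Let $\d\le c_0t^{-2}$, let $\nu_0$ be a weight of mean zero and let
$|g_j|\le1$. Then $\langle\nu_0\Lambda',g_1,\ldots,g_t\rangle=o(1)$.
\end{prop}

\begin{proof}
The count equals $N^{-1}\sum_x\nu_0(x)\Lambda'(x)\cD(x)$, where $\cD=O(1)$ is
formed from the $g_j$ as in Lemma \ref{dens} with $i=0$. Proposition
\ref{count} with a fixed $\la$ shows that
$\sum_{x\le M}|\nu_0(x)|\Lambda(x)\lesssim M$ for all $M$. So the range
$x\le\kappa N$ contributes $O(\kappa)$. We may therefore fix $\kappa>0$ and
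assume that $\psi_0>\kappa N$ on $K$. We may also replace $\Lambda'$ by
$\Lambda\chi$.

We claim that for $a\lesssim N^{1/2}$, $X=N/a$ and any interval $I$,
\begin{align}\label{typeI}
X^{-1}\sum_{b\in I}w(b)(\nu_0\cD)(ab)\approx0,
\end{align}
and that for $a'\simeq a$ satisfying \eqref{pair},
\begin{align}\label{typeII}
X^{-1}\sum_bw(b)(\nu_0\cD)(ab)(\nu_0\cD)(a'b)\approx0.
\end{align}
Here \eqref{pair} is taken with the parameters of the doubled system.

To see this, write $n=n_0+an'$ in the definition of $\cD(ab)$, where
$n_0\in[0,a)^d$ runs over the $O(a^{d-1})$ classes with $a\mid\psi_0(n_0)$.
Then $b=\psi_0(n_0)/a+\dot\psi_0(n')$, and $g_j(\psi_j(n))$ is a bounded
function of $\dot\psi_j(n')$. So $b\mapsto\cD(ab)$ is a bounded multiple of an
average of functions of the same type as $\cD$, at scale $X$ and with the same
linear parts. Thus \eqref{typeI} is an average of counts in case (B) with one
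phase. Likewise \eqref{typeII} is an average of counts in case (B) with two
phases, whose linear parts are those of the system doubled at $0$. Write
$w=1+(w-1)$ and apply parts (ii) and (iii) of Proposition \ref{count}. This
proves the claim.

By Vaughan's identity \cite[Proposition 13.4]{IK}, for $x>N^{1/4}$
$$\Lambda(x)=\sum_{ab=x,\ a\le N^{1/2}}(\alpha_a+\alpha_a'\log b)
+\sum_{ab=x,\ a,b>N^{1/4}}\Lambda(a)\beta_b,$$
where $|\alpha_a|\le\log a$, $|\alpha_a'|\le1$ and $|\beta_b|\le\tau(b)$, the
divisor function. Multiply by $\chi(x)=\chi(a)\chi(b)$ and by $(\nu_0\cD)(x)$,
and sum over $x$. Since $\sum_{a\le N}\chi(a)/a\lesssim\la^2$, the first sum
contributes $O(\la^4\cE N)$, by \eqref{typeI} and summation by parts.

The second sum splits into $O(\log N)$ bilinear sums $\Sigma_A$. In each of
them one variable, now called $a$, lies in $(A,2A]$ with
$N^{1/4}\lesssim A\lesssim N^{1/2}$, and the other is $\simeq X=N/A$. The
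standard bound for multiplicative functions \cite[Theorem 01]{HT} gives
$$\sum_{b\le M}\chi(b)\tau(b)^2\lesssim\la^8M/\log N
\qquad(N^{1/4}\lesssim M\lesssim N).$$
Apply the Cauchy--Schwarz inequality in $b$, keeping the factor $\chi(b)$. For
given $h,h',a$, condition \eqref{pair} excludes $O(1+AZ^{-1/200})$ values of
$a'$. So it fails for $O(A^2/P)$ pairs, which we estimate trivially. For the
other pairs we use \eqref{typeII}. We obtain
$$|\Sigma_A|^2\lesssim\log^2N\cdot\frac{\la^8X}{\log N}
\bigg(\Big(\frac{\la^8A}{\log N}\Big)^2VX\cE+A^2XN^{-c}\bigg)
\lesssim\frac{\la^{26}\cE N^2}{\log^2N}.$$
Altogether the count is $O(\la^{13}\cE)$. Let $N\to\infty$ and then
$\la\to\infty$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{mainthm}]
There are $O(N^{d-1/2})$ points at which some form is at most $N^{1/2}$ or is a
proper prime power, and they are negligible. By \eqref{gtz} and
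\eqref{sandwich} it suffices to show that every weight $\nu_1\ge0$ of mean $1$
satisfies
$$\langle\nu_1\Lambda',\ldots,\nu_1\Lambda'\rangle
=\langle\Lambda',\ldots,\Lambda'\rangle+o(1).$$
The difference is a sum of at most $t+1$ counts. In each of them one entry is
$(\nu_1-1)\Lambda'$ and the others are $\Lambda'$ or $\nu_1\Lambda'$. With
$\nu=(1+\nu_1)/2$ all entries are $O(\la^2\mu)$. After relabelling the forms,
Propositions \ref{transfer} and \ref{primes} bound each count by
$O(\la^{2t+2}\cE)$. Let $N\to\infty$ and then $\la\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Use the parameters \eqref{param} with $t=\lfloor(c_*/\d)^{1/2}\rfloor$. Take
$d=1$, $X=N$ and the single phase $x^\g$. By Piatetski--Shapiro's theorem,
$\Lambda_\g$ has mean at least $1/2$ on some interval
$\cQ\subseteq(4N/3,5N/3]$ of our partition, and this interval is good. Apply
Lemma \ref{steer} with $p_0=0$ and $b=0$, and put
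$$\sigma(n,q)=\log N\cdot\E_{u\in[U]}\mathbf 1_{\mathbf P_\g}(n+qu).$$
By the Brun--Titchmarsh inequality, $\sigma\lesssim1$. Choose a profile
$\rho\ge1$ with $\nu_\g(x)\le\rho(x^\g)$ on $(N,2N]$. On the support of $W$ we
have $\rho((n+qu)^\g)\le2\rho(n^\g)$. Lemmas \ref{steer} and \ref{cubes} give
$$\E_{n,q,s}W\rho(n^\g)\sigma(n,q)\gtrsim1,\qquad\E_{n,q,s}W\rho(n^\g)\lesssim1.$$
Since $W\rho\lesssim ZN^\d$, it follows that $\sigma(n,q)\gtrsim1$ for
$\gtrsim YQ/(ZN^\d\log N)$ pairs $(n,q)$, hence for at least $N^2Z^{-5}$ pairs.

For each such pair the set $\{u\in[U]:n+qu\in\mathbf P_\g\}$ satisfies the
hypotheses of Lemma \ref{sifted}, because $q>U$ is prime. So $n+q[U]$ contains
a $k$--term progression in $\mathbf P_\g\cap(N,2N]$. The positions of its first
two terms determine $(n,q)$, so each progression arises at most $U^2\le Z$
times. Therefore $\mathcal A_{k,\g}(N)\ge N^2Z^{-6}\ge N^{2-1/(3t)}$.
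\end{proof}

\begin{proof}[Proof of Theorem \ref{APthm}]
For the first assertion, cut the triangle in \eqref{HL} into small convex
pieces and apply Theorem \ref{mainthm} to their dilates by $N$. The second
follows from Theorem \ref{lowerthm}, since $k\d>C\sqrt\d$ when
$\d>C^2k^{-2}$.
\end{proof}

\section{Estimates for some exponential sums}\label{secexp}

If $\cQ$ is good, then $\cQ^*\cap\Z^d$ is a union of $O(Y^{d-1})$ segments in
the direction $v$. If a function $f$ satisfies the hypotheses of Lemma
\ref{vdc} with $D=Z^{1/100}$ along all of them, then
\begin{align}\label{cubesum}
|\E_ne(f(n))|\lesssim Z^{1/10}(F^{-1}+N^{-1/12}),
\end{align}
where the average may be taken over $\cQ$ or over $\cQ^*\cap\Z^d$.

\begin{proof}[Proof of Lemma \ref{cubes}]
Expand the profiles in Fourier series. On a good cube each mode $0<|h|\le P$
satisfies \eqref{cubesum} with $F=N^\g$. This proves the second assertion.

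The cubes meeting the boundary of $K$ contain $O(X^dZ^{-1/20})$ points, and we
estimate their contribution trivially. This settles case (B). In case (A) put
$r=P^{-t}$. The cubes on which some form takes a value below $rN$ can also be
estimated trivially. Call the remaining cubes inside $K$ regular. On each of
them we freeze the widths, at a negligible cost, and replace the profiles by
their majorants $\rho_j^*$.

Fix $0<|h|\le P$ and let $f=\sum_jh_j\psi_j^\g$. Cut the regular cubes into
$O(N^{d-19/20})$ segments of length at most $N^{19/20}$ in the direction $v$.
Suppose that $N^{k-\g}|f^{(k)}|<N^{-1/50}$ somewhere on a segment, for some
$1\le k\le3$. Then twice this bound holds on the unit neighbourhood of the
segment, since the variation there is $O(Pr^{-4}N^{-1/20})$. By Lemma
\ref{dioph}(i) such segments contain $O(P^tN^{d-1/(50t+50)})$ points. To the
other segments we apply Lemma \ref{vdc} with $D=N^{1/50}$. Since
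$N^{1/(50t+50)}\ge Z^{6/25}$, we get
$$\sum_{0<|h|\le P}\ \sum_{\cQ\text{ regular}}\Big|\sum_{n\in\cQ}e(f(n))\Big|
\lesssim N^dZ^{-1/5}.$$

It remains to show that the regular cubes outside $\cG$ contain
$O(N^d(\log N)^{-t-2})$ points. This is clear for those on which some form
takes a value below $2N(\log N)^{-t-2}$. On the others the first condition of
Definition \ref{good} holds. If the second fails at a point, then the
corresponding function $g_h$, with $\beta=\g-i-k$ and $b_j=\dot\psi_j(v)^k$, is
$O(Z^{-1/100})$ on the whole cube. This is less than $P^{-2t-2}$, so Lemma
\ref{dioph}(ii) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{steer}]
For $\alpha=(i,m)$ put
$$A_{\ell,\alpha}(n,q,s)=\vp_\ell^{(i+m)}(\psi_\ell(n))\frac{q^is^m}{i!\,m!},$$
and let $A(n,q,s)$ be the vector of these numbers with $\alpha\in\cI$, taken
modulo $1$. For $1\le i+m\le6t$ we have
$|A_{\ell,\alpha}|\lesssim PZ^{18t+5/2-\hgt(\alpha)}$, which is $O(PZ^{-1/2})$
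when $\alpha\notin\cI$. The Taylor remainders of order $6t+1$ are
$O(PN^\g(QU/X)^{6t+1})=O(PBZ^{-1/2})$. Therefore, for $n\in\cQ$,
\begin{align}
\label{tay1}\vp_\ell(\psi_\ell(n+qu+sb))&=\vp_\ell(\psi_\ell(n))
+\sum_{\alpha\in\cI}A_{\ell,\alpha}\dot\psi_\ell(u)^i\dot\psi_\ell(b)^m+O(Z^{-1/3}),\\
\label{tay2}A(n+qu+sb,q,s)&=\cU A(n,q,s)+O(Z^{-1/3}).
\end{align}
Here $\cU=\cU(u,b)$ is the unipotent integer matrix that describes the
translation of polynomials modulo constants. The entries of $\cU^{\pm1}$ are
$O(B^3)$.

\medskip\noindent\textbf{Step 1.} We show that
\begin{align}\label{weyl}
\sum_{0<|h|\le P}\E_{n\in\cQ^*\cap\Z^d}\big|\E_{q,s}e(h\cdot A(n,q,s))\big|
\lesssim Z^{-1/6}.
\end{align}
Suppose first that $h_{\ell,\alpha}\ne0$ for some $\ell$ and some
$\alpha=(i,m)$ with $i\ge1$. Choose such an $\alpha$ of least height and put
$j=18t+3-\hgt(\alpha)\ge1$. By the Cauchy--Schwarz inequality the square of the
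summand is at most
$$\E_s\E_{q,q'}\big|\E_ne\big(h\cdot(A(n,q,s)-A(n,q',s))\big)\big|.$$
The monomials with $i=0$ cancel. Let $q\ne q'$ and $F=Z^{j-1/2}|q-q'|/Q$. By
Definition \ref{good}, the terms with index $\alpha$ contribute between
$cZ^{-1/100}FX^{-k}$ and $CP^2FX^{-k}$ in absolute value to the $k$th
derivative along $v$. All other terms have greater height and contribute
$O(P^2Z^{-1}FX^{-k})$. So \eqref{cubesum} applies. Summing over $q$ and $q'$,
we find that the summand in \eqref{weyl} is
$$\lesssim Z^{1/20}\log^2N\,(Z^{1/4-j/2}+N^{-1/24}).$$
If $h$ involves only monomials with $i=0$, the same argument works with $s$ in
place of $q$.

For a given $\alpha$, the vector $h$ is supported on at most $j+2$ monomials.
So there are $O(P^{(t+1)(j+2)})=O(Z^{j/2000})$ such vectors. Since
$N\ge\max(Z^j,Z^{38})$, summation over $j$ gives \eqref{weyl}.

\medskip\noindent\textbf{Step 2.} Let $G$ be a product of smooth non--negative
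bump functions of integral $1$ and width $B^{-4}$, one for each coordinate of
$A$, centred at the coefficients of the $p_\ell$. Put $W=G(A(n,q,s))$. Part
(ii) follows from \eqref{tay1}, as the monomials there are $O(B^3)$. With one
phase, $W\lesssim B^{4|\cI|}=o(Z)$.

Let $H=G\circ\cU^{-1}$. It has integral $1$, and its Fourier coefficients are
bounded by $1$ and decay rapidly for $|h|>B^7$. Since $B^{20}\le P$,
\eqref{weyl} gives
\begin{align}\label{equi}
\E_{n\in\cQ^*\cap\Z^d}\big|\E_{q,s}H(A(n,q,s))-1\big|\lesssim Z^{-1/6}.
\end{align}
So, up to the permitted error, $\E_\cQ T$ equals
$\E_{q,s}\E_{n\in\cQ}T(n)H(A(n,q,s))$. For fixed $q,s$ substitute $n+qu+sb$ for
$n$. The range changes only within $O(QU)$ of the boundary of $\cQ$. This
region has relative size $O(Z^{-2})$, and its contribution is admissible by
\eqref{equi}. Finally, \eqref{tay2} gives
$$H(A(n+qu+sb,q,s))=W(n,q,s)+O\big(B^7Z^{-1/3}\widetilde G(A(n,q,s))\big),$$
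where $\widetilde G$ is built like $G$ from wider bump functions. It satisfies
\eqref{equi} as well, and (i) follows.
\end{proof}

\section{Proof of Lemma \ref{model}}\label{secmodel}

In this section $o(1)$ refers to $R\to\infty$, and $\rho$ is as in Lemma
\ref{model}. In particular $\|\rho\|_\infty\le R^{1/30}$.

\subsection{Frequencies of a product of nilsequences}
Call $\xi\in\R$ \emph{regular} if there is a reduced fraction $m/r$ with
\begin{align}\label{reg}
R^{11/20}\le r\le R^{3/5},\qquad|r\xi-m|\le1/r.
\end{align}
Let $\xi$ be regular and consider a progression of bounded difference with at
least $R^{7/10}$ terms. Cutting it into blocks of $r$ terms, we see that on it
\begin{align}\label{block}
\E_a\rho(\xi a)=o(1),\qquad\E_a|\rho(\xi a)|\le1+o(1).
\end{align}

\begin{lem}\label{freq}
Let $G/\Gamma=\prod_{j=1}^tG_j/\Gamma_j$ be a product of filtered nilmanifolds
and let $\eta,C>0$. There is a finite list of tuples
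$(\beta_1,\ldots,\beta_t)$ of functions $\beta_j:(G_j/\Gamma_j)^2\to\R$ with
the following property. Let $R$ be large, $\xi$ regular,
$\|F\|_{\rm Lip}\le C$, and let $g=(g_j)$ be a polynomial sequence such that
$$|\E_{a\in[R]}\rho(\xi a)F(g(a)\Gamma)|\ge\eta.$$
Then for some tuple in the list and some integer $h$ with
$0<|h|\lesssim R^{1/5}$,
$$h\xi\equiv\sum_{j=1}^t\beta_j\big(g_j(0)\Gamma_j,g_j(1)\Gamma_j\big)+O(1/R).$$
The list and the implied constants depend only on $G/\Gamma$, $\eta$ and $C$.
\end{lem}

\begin{proof}
Let $s$ be the degree of the filtration. Factor $g=\e g'\pi$ by (T3), with
$M_0$ large in terms of $G/\Gamma$, $\eta$, $C$, and with $A$ to be chosen. All
exponents $O(1)$ below are independent of $A$.

\medskip\noindent\textbf{Step 1.} Let $q\le M$ be the period of $\pi\Gamma$.
Split $[R]$ into progressions of difference $q$ and length about $RM^{-C_1}$,
with $C_1$ large. By \eqref{block} we can freeze $\e$ on each of them with
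total error at most $\eta/2$. Choose a progression $\mathcal P$ on which the
correlation persists, and conjugate as in (T3) so that $\pi(a)\in\Gamma$ on
$\mathcal P$. We obtain a function $F'$ on $G'/\Gamma'$ of Lipschitz norm
$M^{O(1)}$ with
$$|\E_{a\in\mathcal P}\rho(\xi a)F'(g'(a)\Gamma')|\ge\eta/3.$$
By \eqref{block} we may assume here that $F'$ has mean zero.

Choose integers $r',m'$ with $rm'-r'm=1$ and $r\le r'<2r$. Then
$|r'\xi-m'|\le3/r$. Let $J=M^{O(1)}$ be an integer to be fixed shortly, and put
$$r_k=q(r'+kr)\quad(k\in[J]),\qquad H=\lfloor R/(rJM^{C_2})\rfloor.$$
Shift $a$ by $r_kl$ with $l\in[H]$. This changes $\rho(\xi a)$ by at most
$M^{O(1)}R^{1/30}R/r^2=o(1)$. By \eqref{block} the terms at the ends of
$\mathcal P$ are harmless if $C_2$ is large, independently of $J$. So for each
$k$ there is $a_k\in[R]$ with
$$|\E_{l\in[H]}F'(g'(a_k+r_kl)\Gamma')|\ge\eta/10.$$
By (T4) each $k$ yields a non--trivial horizontal character of $G'$. It belongs
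to a set of size $M^{O(1)}$ that does not depend on $J$. Fix $J$ so large that
one character $\zeta$ occurs for $s+1$ values of $k$, and write
$p(a)=\zeta(g'(a))=\sum_{i\le s}p_ia^i$. For these $k$ and for $1\le i\le s$,
\begin{align}\label{coef}
\Big\|r_k^i\sum_{l\ge i}\binom lip_la_k^{l-i}\Big\|\le M^{O(1)}(r/R)^i.
\end{align}

\medskip\noindent\textbf{Step 2.} We find integers $1\le D\le M^{O(1)}$ and
$|h|\le M^{O(1)}R^{1/5}$ such that
\begin{align}\label{lin}
\|Dp_i\|\le M^{O(1)}R^{-i}\quad(2\le i\le s),\qquad\|Dp_1-h\xi\|\le M^{O(1)}/R.
\end{align}
We argue by downward induction on $i$, replacing $D$ by a multiple at each
stage. Multiply \eqref{coef} by $D$. The terms with $l>i$ can be dropped by the
induction hypothesis. Now $r_k^i$ is a polynomial of degree $i$ in $k$.
Interpolating at $i+1$ values of $k$ and enlarging $D$, we get
$$Dp_ir^lr'^{\,i-l}\equiv\e_l,\qquad|\e_l|\le M^{O(1)}(r/R)^i\qquad(0\le l\le i).$$
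The numbers $r'\e_{l+1}-r\e_l$ are integers of size at most
$M^{O(1)}r(r/R)^i$.

If $i\ge2$, they vanish because $r^3/R^2\le R^{-1/5}$. Hence
$\e_l=\tau r^lr'^{\,i-l}$ with $|\tau|\le M^{O(1)}R^{-i}$. Both
$(Dp_i-\tau)r^i$ and $(Dp_i-\tau)r'^{\,i}$ are then integers. As $r$ and $r'$
are coprime, $Dp_i\equiv\tau$.

If $i=1$, put $h=r'\e_1-r\e_0$, so that $|h|\le M^{O(1)}r^2/R$. Let
$\e_1'=\e_1-h(r\xi-m)$ and $\e_0'=\e_0-h(r'\xi-m')$. These numbers are at most
$M^{O(1)}r/R$ in size, they are congruent to $r(Dp_1-h\xi)$ and
$r'(Dp_1-h\xi)$, and $r'\e_1'=r\e_0'$. The argument just used, applied to
$Dp_1-h\xi$, completes the proof of \eqref{lin}.

If $h=0$, then $e(D\zeta(g'(a)))$ is almost constant on an interval of length
$RM^{-O(1)}$. But $e(D\zeta)$ has mean zero and Lipschitz norm $M^{O(1)}$ on
$G'/\Gamma'$. For large $A$ this contradicts the total equidistribution of
$g'$. We fix such an $A$. Then $h\ne0$, $M=O(1)$, and \eqref{lin} gives
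\begin{align}\label{diff}
h\xi\equiv D(p(1)-p(0))+O(1/R).
\end{align}

\medskip\noindent\textbf{Step 3.} Fix a bounded fundamental domain for each
$\Gamma_j$. For $i=0,1$ let $x_i=(x_{i,j})_j$ represent $g(i)\Gamma$ in the
product of these domains, and let $x_i'\in G'$ be a bounded representative of
$g'(i)\Gamma'$. The element $\kappa_i=x_i^{-1}\e(i)x_i'$ is bounded and lies in
$\Gamma\pi(i)^{-1}\Gamma$. So its coordinates are rationals with bounded
denominators \cite[Appendix A]{GT3}, and it belongs to a fixed finite set.

There is a linear functional $\vartheta$ on the Lie algebra of $G'$ with
$D\zeta=\vartheta\circ\log$. Extend it to the Lie algebra of $G$, where it
splits as $\vartheta_1\oplus\cdots\oplus\vartheta_t$. We have
$$(x_0')^{-1}x_1'=\kappa_0^{-1}x_0^{-1}\,\e(0)\e(1)^{-1}\,x_1\kappa_1,$$
and $\e(0)\e(1)^{-1}$ is within $O(1/R)$ of the identity. Therefore
$$D(p(1)-p(0))\equiv\vartheta\big(\log((x_0')^{-1}x_1')\big)
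=\sum_j\vartheta_j\big(\log(\kappa_{0,j}^{-1}x_{0,j}^{-1}x_{1,j}\kappa_{1,j})\big)+O(1/R).$$
There are finitely many possibilities for $G',\zeta,D,\kappa_0,\kappa_1$, and
for each of them we fix one extension of $\vartheta$. The summands define the
functions $\beta_j$, and \eqref{diff} finishes the proof.
\end{proof}

\subsection{An algebraic lemma}
Let $\mathsf X$ and $\mathsf Y$ be the unit shifts in the two variables of
$\Z^2$, and put $\Delta=\prod_{j=1}^t(\mathsf X-\mathsf Y^{c_j})$. This operator
annihilates every sum of the form $\sum_j\beta_j(y+c_jx)$.

\begin{lem}\label{alg}
There is $L_0$, depending only on $c_1,\ldots,c_t$, with the following
property. Let $\tau\in\R$ and $h:\{-L_0,\ldots,L_0\}^2\to\R$. If $\Delta h$ and
$\Delta((x+\tau)^th)$ vanish wherever they are defined, then $h(0,0)=0$.
\end{lem}

\begin{proof}
Take both equations for $0\le x<t^2$. They form a linear system for the
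functions $h(x,\cdot)$, $0\le x<t^2+t$, with a matrix over the ring
$\C[\mathsf Y^{\pm1},\tau]$. We claim that this matrix is injective whenever
$\mathsf Y\ne0$ and $\tau$ are specialized to complex numbers.

Indeed, a solution of the first equation is $h(x)=\sum_zp_z(x)z^x$. Here $z$
runs over the distinct roots of $\Delta$, which are non--zero, and $\deg p_z$
is less than the multiplicity $m_z\le t$. Then
$\Delta((x+\tau)^th)=\sum_zq_z(x)z^x$. If $p_z\ne0$, then $q_z$ has degree
exactly $t+\deg p_z-m_z\in[0,t-1]$, so $q_z\ne0$. A non--zero exponential
polynomial of order at most $t^2$ cannot vanish at $t^2$ consecutive integers.
This proves the claim.

By the Nullstellensatz the maximal minors generate the unit ideal, so the
matrix has a left inverse over $\C[\mathsf Y^{\pm1},\tau]$. This expresses
$h(0,0)$ as a linear combination of values of $\Delta h$ and
$\Delta((x+\tau)^th)$ on a finite set independent of $\tau$.
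\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma \ref{model}]
It is enough to obtain the bound $O(\eta)$ for functions $F_j$ with values in
$[0,1]$. Write $x=(u,b)$, $y=(v,b')$ and $\xi(u,b)=\sqrt2\,u^t+b/B$, so that
\begin{align}\label{local}
\Phi(u,b+a)=\Phi(u,b)+\xi(u,b)a+a^2/(2B).
\end{align}
We call the intervals $(lR^2,(l+1)R^2]$, $l\in\Z$, \emph{blocks}.

\medskip\noindent\textbf{Step 1.} We show that there is $\e>0$ with the
following property. Let $|f_j|\le1$, and suppose that for one index $i$ we have
$\|f_i\mathbf 1_J\|_{U^{2^t},R^2}\le\e$ for all blocks $J$. Then for every $u$
\begin{align}\label{unif}
\Big|\E_{b,b'\in[B]}\rho(\Phi(u,b))\prod_jf_j(b'+c_jb)\Big|\lesssim\eta+o(1).
\end{align}

Cut the range of $b$ into intervals $I$ of length $R^4$, with first points
$b_I$. By Dirichlet's theorem there is a reduced fraction $m_I/r_I$ with
$r_I\le R^2$ and $|r_I\xi(u,b_I)-m_I|\le R^{-2}$. The points $\xi(u,b_I)$ are
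equally spaced around $\T$ with gaps $R^{-6}$. So each value $r$ occurs as
$r_I$ for a proportion $O(R^{-2})$ of the intervals. Throughout $I$ we have
$|r_I\xi(u,b)-m_I|\le2R^{-2}$. Using \eqref{local} on runs of $r_I$ consecutive
integers, we get
$$\E_{b\in I}|\rho(\Phi(u,b))|\lesssim1+R^{1/30}/r_I.$$

Let $M$ be a large constant. Shift $(b,b')$ by $r_I(m,m')$ with
$m,m'\in[M]$. By \eqref{local} this changes $\rho(\Phi(u,b))$ by $o(1)$, and
the boundary terms are also $o(1)$. Apply (T1) to the average over $m,m'$. It
is at most $\eta+O_\eta(\|g_{z,r_I}\|_{U^t,M}^{2^t})$, where $z=b'+c_ib$ and
$g_{z,r}(a)=f_i(z+ra)\mathbf 1_{|a|\le CM}$. By positivity the left side of
\eqref{unif} is therefore
$$\lesssim\eta+O_\eta\Big(\E_{|z|\le CB}\,\E_{r\in[R^2]}\|g_{z,r}\|_{U^t,M}^{2^t}\Big)+o(1).$$
Expand the norm. We obtain $M^{-t-1}$ times a sum of averages
$\E_{z,r}\prod_\omega f_i(z+ra_\omega)$, over the $t$--dimensional
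parallelepipeds $(a_\omega)$ in $[-CM,CM]$. Those with a repeated vertex
contribute $O(1/M)$. For the others, cut the range of $z$ into blocks. For each
block of $z$ only $O_M(1)$ blocks of $f_i$ are involved. So by (T1) at scale
$R^2$ the average tends to $0$ with $\e$, for fixed $M$. Choosing first $M$ and
then $\e$, we obtain \eqref{unif}.

\medskip\noindent\textbf{Step 2.} Apply (T2) to every function
$F_j(z,\cdot)$, $z\in\Z$, on every block. By \eqref{unif} we may replace the
functions $F_j$, one at a time, by their approximants. So we may assume that on
each block $F_j(z,\cdot)$ is a nilsequence. The nilmanifold and the Lipschitz
bound are independent of $L$ and $R$.

Shift $b$ by $a\in[R]$ and use \eqref{local}. It remains to bound the average
over $b,b'\in[B]$ and $u,v\in[L]$ of
$$\Theta(u,v)=\Big|\E_{a\in[R]}\rho\big(\Phi(u,b)+\xi(u,b)a\big)
\prod_jF_j(v+c_ju,\,b'+c_jb+c_ja)\Big|.$$
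We keep only the pairs $(b,b')$ with the following three properties.
\begin{itemize}
\item For each $j$ the points $b'+c_jb+c_ja$, $a\in[R]$, lie in one block.
\item The number $\xi(u,b)$ is regular for every $u\in[L]$.
\item For all integers with $0<|(h_1,h_2)|\le R^{1/4}$,
\begin{align}\label{indep}
\|h_1b/B+h_2\sqrt2\|\ge R^{-9/10}.
\end{align}
\end{itemize}
The first fails for a proportion $O(1/R)$ of the pairs. The second fails for a
proportion $O(LR^{-1/20})$, by Dirichlet's theorem with denominators up to
$R^{3/5}$. The third fails for a proportion $O(R^{-2/5})$; for $h_1=0$ we use
$\|h_2\sqrt2\|\gtrsim1/|h_2|$. Since $\|\rho\|_\infty\le R^{1/30}$, the
discarded pairs contribute $o(1)$.

\medskip\noindent\textbf{Step 3.} Fix one of the remaining pairs. By
\eqref{block} we have $\Theta\le2$. So it suffices to show that $\Theta\ge\eta$
for fewer than $\eta L^2$ pairs $(u,v)$. Suppose otherwise, and apply Lemma
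\ref{freq} to each such pair, with a translate of $\rho$. The $j$th polynomial
sequence depends only on $v+c_ju$, and the length of the list does not depend
on $L$. If $L$ is large, then by (T5) one tuple of the list serves all points
of a grid
$$(u,v)=(u_0+qx,\,v_0+qy),\qquad|x|,|y|\le L_0,$$
where $q\ge1$ and $L_0$ is taken from Lemma \ref{alg}. Thus there are non--zero
integers $h(x,y)=O(R^{1/5})$ and real functions $\widetilde\beta_j$ such that
$$h(x,y)\big(b/B+\sqrt2\,(u_0+qx)^t\big)\equiv\sum_j\widetilde\beta_j(y+c_jx)+O(1/R).$$
Applying $\Delta$ gives
$$\big\|\Delta h\cdot b/B+\Delta\big((u_0+qx)^th\big)\sqrt2\,\big\|\lesssim1/R.$$
Both coefficients are integers of size $O_L(R^{1/5})$, so both vanish by
\eqref{indep}. Lemma \ref{alg} with $\tau=u_0/q$ gives $h(0,0)=0$. This
contradiction proves Lemma \ref{model}.
\end{proof}

\end{document}
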